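\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fg{\mathfrak g}
\def\fh{\mathfrak h}\def\fj{\mathfrak j}\def\fk{\mathfrak k}
\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cU{\mathcal U}\def\cW{\mathcal W}
\def\gl{\lambda}\def\nC{C^\circ}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\ev{\operatorname{ev}}\def\pr{\operatorname{pr}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Uniform bounds for the $c$-functions\\ of a reductive symmetric space}
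\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized $c$-functions of a reductive symmetric space, for arbitrary
$\sigma$-parabolic subgroups, are bounded on the whole complex parameter space
away from a periodic family of root hyperplanes. The bound is explicit in the
$K$-type, and its exponent is attained by the minimal series.
\end{abstract}

\section*{Introduction}

Let $X=G/H$ be the reductive symmetric space of an involution $\sigma$, and let
$\tau$ be a finite dimensional unitary representation of a $\sigma$-stable
maximal compact subgroup $K$. The $\tau$-spherical part of $L^2(X)$ is
decomposed by normalized Eisenstein integrals attached to the
$\sigma$-parabolic subgroups of $G$ (see \cite{CD2}, \cite{BS1}, \cite{BS2}).
The coefficients of their constant terms are the normalized $c$-functions
$\nC_{Q|P}(s:\gl)$. These are meromorphic in $\gl$, and unitary when $\gl$ is
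imaginary. In Paley--Wiener theory one needs their size for other $\gl$ too.

Van den Ban and Schlichtkrull \cite[Thms.\ 2.1, 3.1]{BS} proved that
\[
\|q(\gl)\nC_{Q|P}(s:\gl)\|\le C(1+|\gl|)^N
\]
for some product $q$ of affine root functions and some unspecified $N$. They
assume that $P$ and $Q$ are $\sigma$-minimal, that $\Re\gl$ stays in a compact
set, and that $\tau$ is fixed. We know of no later improvement for general $X$.

In this paper we remove all three restrictions and determine $N$. For all $P$,
$Q$, $\tau$ and all complex $\gl$ at distance at least $\epsilon$ from a fixed
periodic family of root hyperplanes, we prove
\[
\|\nC_{Q|P}(s:\gl)\|\le C_\epsilon\prod_\beta
\Big(1+\frac{c\,|\tau|}{1+|\gl(\beta^\vee)|}\Big)^{\max\{0,\,\Re\gl(\beta^\vee)\}}.
\]
Here $\beta$ runs over the indivisible roots which are positive for $P$ and
negative for $s^{-1}Q$, and $|\tau|$ is the size of $\tau$. The constants do not
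depend on $\tau$. For fixed $\tau$ the right side is bounded. In particular one
can take $N=\deg q$, and this is the smallest possible value. We also show that
for every $X$ the power of $|\tau|$ is attained by the minimal series, at almost
every $\gl$ where the exponents are all positive.

In special situations estimates can be read off from explicit expressions. This
applies to the Gindikin--Karpelevich formula, to Wallach's description
\cite{Wal1} of Harish-Chandra's minimal $c$-functions, to the computations in
\cite{OS} and \cite{Osh}, and to spaces of split rank one with trivial $K$-type
(see \cite{PS}). The dependence of spherical intertwining operators on the
$K$-type has recently been studied in \cite{GK}.

As in \cite{BS}, we write the $c$-function in terms of an intertwining operator
and a matrix $B$ acting on $H$-fixed vectors. Each of these satisfies a
difference equation, obtained by tensoring with a finite dimensional
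representation. Such equations go back to Cohn \cite{Cohn} and Vogan and Wallach
\cite{VW}, and were adapted to symmetric spaces in \cite{B2} and \cite{CD1}.
Our main observation is that on suitable vertical lines the difference operator
is a multiple of a positive operator. Its norm is then a spectral radius, and
may be estimated after a non-isometric embedding into a principal series. The
rough estimate of \cite{BS} for intertwining operators is used to justify the
maximum principle between these lines.

Section \ref{s:A} treats intertwining operators and makes no use of $\sigma$.
The main results, Theorems \ref{t:main} and \ref{t:sharp}, are stated in Section
\ref{s:c}. The first is proved in Sections \ref{s:proof} and \ref{s:B}, the
second in Section \ref{s:sharp}.

\section{Uniform estimates for intertwining operators}\label{s:A}

Let $G$ be of the Harish-Chandra class, with Cartan involution $\theta$ and
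Cartan decomposition $\fg=\fk\oplus\fp$. Fix an invariant symmetric bilinear form
$(\cdot,\cdot)$ such that $\langle X,Y\rangle=-(X,\theta Y)$ is an inner product
and the products of roots are rational. An extension of the Killing form of
$[\fg,\fg]$ will do, and these properties pass to Levi subalgebras. Let $\Omega$
and $\Omega_\fk$ be the Casimir elements of $\fg$ and $\fk$. For a finite
dimensional unitary representation $\tau$ of $K$ put
\[
|\tau|=(1+\|\tau(\Omega_\fk)\|)^{1/2}.
\]
For $T\ge1$, the symbol $\|\cdot\|_T$ denotes the $L^2(K)$-operator norm on the
sum of the $K$-types of size at most $T$. We write $x_+=\max\{0,x\}$.

Let $P=M_PA_PN_P$ be a proper parabolic subgroup, $\xi$ an irreducible unitary
representation of $M_P$, and $\gl\in\fa_{P\C}^*$. The group $G$ acts by right
translation on the space $C^\infty(P:\xi:\gl)$ of smooth $f:G\to\cH_\xi$ with
$f(manx)=a^{\gl+\rho_P}\xi(m)f(x)$. Restriction to $K$ gives the compact picture
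$C^\infty(K:\xi)$. Let $A(Q:P:\xi:\gl)$ be the standard intertwining operator,
given by integration over $N_Q\cap\bar N_P$, and put
$A(\gl)=A(\bar P:P:\xi:\gl)$. By \cite{KS2},
\begin{equation}\label{e:adj}
A(\gl)^*=A(P:\bar P:\xi:-\bar\gl),\qquad
A(P:\bar P:\xi:\gl)A(\gl)=\chi(\gl)I,
\end{equation}
with $\chi$ a scalar meromorphic function. Put $\mu=8\rho_P$. For $z\in\C$ we
abbreviate $A(z\mu)$ to $A(z)$, and likewise for other functions of $\gl$.

We shall use \cite[Thm.\ 1.5]{BS} in the following form. For fixed $\xi$ and
each half plane $\Re z\ge x$, there are a polynomial $q\neq0$ and $N,r\in\N$
such that, on this half plane and for all $s\in\N$,
\begin{equation}\label{e:rough}
\|q(z)A(z)f\|_{C^s}\le C_s(1+|z|)^N\|f\|_{C^{s+r}} .
\end{equation}

Let $E$ be the exterior power of $\fg_\C$ of degree $\dim\fn_P$. Let
$e_\mu\in E^{\otimes4}$ be the fourth tensor power of a real unit vector in
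$\wedge^{\rm top}\fn_P$. This vector is fixed by $M_PN_P$ and has weight $\mu$.
It generates an irreducible $G$-module $F=U(\bar\fn_P)e_\mu$.

Suppose that $\varsigma$ is an involution of $\fg$ which preserves the form and
commutes with $\theta$, and that $\varsigma\theta$ preserves $\fn_P$. It defines
an element of $\operatorname{End}E\simeq E\otimes E$. Let $e_\varsigma$ be the
orthogonal projection to $F$ of the tensor square of that element. Then
$e_\varsigma$ is fixed by all $x\in G$ for which $\operatorname{Ad}x$ commutes
with $\varsigma$, and
\begin{equation}\label{e:one}
\langle e_\varsigma,e_\mu\rangle=\det(\varsigma\theta|_{\fn_P})^2=1 .
\end{equation}
We put $e_K=e_\theta$.

Fix a parabolic subgroup $P_0=M_0A_0N_0\subset P$ and an element $X_0\in\fa_0$
whose eigenvalues on $\fn_0$ are positive integers. Then
\[
F=F_0\oplus\dots\oplus F_h,\qquad F_0=\C e_\mu,\quad F_h\ne0,
\]
where $X_0$ acts on $F_k$ by $\mu(X_0)-k$. Let $\fj$ be a maximally split
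$\theta$-stable Cartan subalgebra containing $\fa_0$, and fix an integer
$m_0\geq1$. Let $\cU$ be the set of irreducible unitary representations $\xi$ of
$M_P$ with the following properties.
\begin{enumerate}
\item[(a)] The infinitesimal character $\Lambda_\xi$, extended by zero on
$\fa_P$, is real on $i(\fj\cap\fk)+\fj\cap\fp$. Moreover
$(\Lambda_\xi,\gamma)\in m_0^{-1}\Z$ for all roots $\gamma$ of $\fj$ in $\fg_\C$.
\item[(b)] The Harish-Chandra module of $\xi$ embeds in
$\operatorname{Ind}_{P_0\cap M_P}^{M_P}(\delta\otimes\nu\otimes1)$ for some
$\nu$ and some finite dimensional irreducible unitary representation $\delta$ of
$M_0$.
\end{enumerate}
If $P_0$ is minimal, (b) always holds, by Casselman's subrepresentation theorem.

With $\gamma$ running over the roots of $\fj$ in $\fn_{P\C}$, put
\[
x_\gamma=\frac{(\Lambda_\xi,\gamma)}{(\mu,\gamma)},\qquad
w(z)=\prod_\gamma(1+|z+x_\gamma|)^{-1/2}.
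\]
Any other Cartan subalgebra of $\fm_P+\fa_P$ gives the same function. As $\xi$ is
unitary, $-\overline{\Lambda_\xi}$ is conjugate to $\Lambda_\xi$ under the Weyl
group of $\fm_{P\C}$. This Weyl group and complex conjugation both permute the
$\gamma$ and fix $\mu$. Hence the family of real numbers $x_\gamma$ is symmetric
about $0$, and
\begin{equation}\label{e:sym}
w(z)=w(-z)=w(\bar z).
\end{equation}

For a positive integer $m$ let
\[
d(z)=\min\{1,\dist(z,m^{-1}\Z)\}.
\]
We write $a(z)\preceq b(z)$ if $a(z)\le C\,d(z)^{-n}b(z)$ for suitable $C,m,n$.
Unless stated otherwise, constants are independent of $z$, $T$ and $\xi$. They
may be enlarged as we go, $m$ being replaced by a multiple.

\begin{thm}\label{t:A}
There is $c>0$ such that for all $\xi\in\cU$, $T\ge1$ and $z\in\C$,
\[
\|A(z)\|_T\preceq w(z)\Big(1+\frac{cT}{1+|z|}\Big)^{h\,(-\Re z)_+}.
\]
\end{thm}

The proof needs three lemmas. The first collects known facts.

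\begin{lemma}\label{l:poles}
The poles of $A(z)$ lie in $m^{-1}\Z\cap(-\infty,C]$ and have order at most $n$.
Moreover, $|\chi(z)|^{\pm1}\preceq w(z)^{\pm2}$.
\end{lemma}

\begin{proof}
The defining integral is dominated by the one for trivial $\xi$, so it converges
in a half plane independent of $\xi$.

Embed $\xi$ in a representation induced from a minimal parabolic subgroup of
$M_P$, with data $(\delta',\nu')$ such that
$\Lambda_\xi=\Lambda_{\delta'}+\nu'$. Then $A(\gl)$ is the restriction of a
product of real rank one operators with parameter $\nu'+\gl$, one for each
indivisible root $\alpha$ of $\fj\cap\fp$ in $\fn_P$. Accordingly
$\chi=\prod_\alpha\chi_\alpha$; see \cite[\S\S6--7]{KS2}. The operator for
$\alpha$ has at most simple poles, at points where
$(\nu'+\gl)(\alpha^\vee)\in\Z$ (see \cite{KS1}). By (a), this proves the first
assertion on $K$-finite vectors, and hence by density on smooth vectors.

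The rank one Plancherel factors (\cite{HC}, \cite[\S10.5]{Wal2}) are given by
\[
\chi_\alpha(\gl)^{-1}=c_\alpha\,\vartheta_\alpha\prod_\gamma(\Lambda_\xi+\gl,\gamma),
\]
where $\gamma$ runs over the roots which restrict to positive multiples of
$\alpha$, and $|c_\alpha|\neq0$ is independent of $\delta'$. If none of these
roots is real, $\vartheta_\alpha=1$. If $\gamma$ is the real root, then
\[
\vartheta_\alpha=\frac{\sin\pi x}{\cos\pi x-\cos\pi\epsilon},\qquad
x=(\nu'+\gl)(\gamma^\vee),
\]
with $\epsilon$ in a finite set of rational numbers determined by $G$. For
$\gl=z\mu$, condition (a) gives $|\vartheta_\alpha|^{\pm1}\preceq1$ and
$x_\gamma\in m^{-1}\Z$. The latter implies
$1+|z+x_\gamma|\le2d(z)^{-1}|z+x_\gamma|$, and the lemma follows.
\end{proof}

We now make the Vogan--Wallach difference equation explicit. Fix $\xi\in\cU$ and
$\delta,\nu$ as in (b). We may take $\Lambda_\xi=\Lambda_\delta+\nu$, so $\nu$ is
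real. Let $V_\gl$ and $I_\gl$ be the spaces of $K$-finite vectors in
$C^\infty(P:\xi:\gl)$ and $C^\infty(P_0:\delta:\nu+\gl)$. Induction in stages
embeds $V_\gl$ in $I_\gl$. In the compact pictures this embedding $V\subset I$
is independent of $\gl$, and commutes with multiplication by $K$-finite functions
on $(K\cap M_P)\backslash K$. In general it is not isometric.

Define $G$-equivariant maps
\begin{align*}
\iota&:C^\infty(P:\xi:\gl+\mu)\to C^\infty(P:\xi:\gl)\otimes F,
&(\iota f)(x)&=f(x)\otimes x^{-1}e_\mu,\\
p&:C^\infty(\bar P:\xi:\gl)\otimes F\to C^\infty(\bar P:\xi:\gl+\mu),
&p(f\otimes u)(x)&=\langle xu,e_\mu\rangle f(x).
\end{align*}
In the compact picture both formulas make sense for $I$ as well, and $p\iota$ is
the identity. Since $\langle\bar ne_\mu,e_\mu\rangle=1$ for $\bar n\in\bar N_P$,
the integral formula gives
\begin{equation}\label{e:pAi}
p\,(A(\gl)\otimes1)\,\iota=A(\gl+\mu).
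\end{equation}

Send $f\otimes u$ to the function $x\mapsto f(x)\otimes xu$. This identifies
$I_\gl\otimes F$ with the space $\cL$ of $K$-finite vectors in the representation
induced from the $P_0$-module $(\delta\otimes(\nu+\gl)\otimes1)\otimes F$. On $K$,
the element $\iota f$ becomes $f\otimes e_\mu$, while $f\otimes e_K$ is
unchanged. Let $\cL_k$ consist of the functions which map $K$ into
$\cH_\delta\otimes F_k$. Then $\cL_0=\iota(I)$. Let $\pr$ be the orthogonal
projection onto $\cL_0$.

Choose an orthonormal basis $E_i$ of $\fn_0$ consisting of $\fa_0$-weight
vectors, and put $Z_i=E_i+\theta E_i\in\fk$. Let $\ell_X\Phi(x)$ be the
derivative of $\Phi(\exp(tX)x)$ at $t=0$, and let $\fl=\fm_0+\fa_0$. We have
$\Omega=\Omega_\fl-\sum_i(E_i\,\theta E_i+\theta E_i\,E_i)$. As $\Omega$ is
central, its action can be computed with the operators $\ell_X$. Commute the
$\ell_{E_i}$ to the right, and use $\ell_{E_i}\Phi=E_i\Phi$ and
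$-\theta E_i=E_i-Z_i$. This gives, on $\cL$,
\begin{equation}\label{e:cas}
\Omega-\omega=\Delta(\gl)+Y,\qquad Y=2\sum_iE_i(E_i-\ell_{Z_i}).
\end{equation}
Here $\omega$ is the eigenvalue of $\Omega$ on $I_{\gl+\mu}$. The operator
$\Delta(\gl)$ acts pointwise on $K$. It is the action of $\Omega_\fl$ on
$(\delta\otimes(\nu+\gl))\otimes F$, minus its value on $\cH_\delta\otimes F_0$.
The operator $Y$ maps $\cL_k$ into $\cL_0+\dots+\cL_{k-1}$. The left and right
actions of $\Omega_\fk$ agree, so
\begin{equation}\label{e:Y}
\|Y\|_T\le CT.
\end{equation}

Being finite dimensional and unitary, $\delta$ vanishes on $\fm_0\cap\fp$. Hence
in $(\delta\otimes\nu)\otimes F$ the elements of $\fl\cap\fk$ are skew-adjoint
and those of $\fl\cap\fp$ are self-adjoint. Thus $\Delta(0)$ is self-adjoint. If
$H_\gl\in\fa_{P\C}$ is dual to $\gl$, then $H_\gl$ commutes with $\Delta(0)$ and
\begin{equation}\label{e:Delta}
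\Delta(\gl)=\Delta(0)-2\big((\gl,\mu)-H_\gl\big).
\end{equation}
So $\Delta(\gl)$ is normal. Its eigenvalues on $\cH_\delta\otimes F_0^\perp$ are
among the numbers
\begin{equation}\label{e:eig}
2(\Lambda_\xi+\gl,\kappa-\mu)+(\kappa,\kappa)-(\mu,\mu),
\end{equation}
where $\kappa\ne\mu$ is a $\fj$-weight of $F$. Note that $(\mu,\mu-\kappa)>0$.
Assume that these eigenvalues are non-zero, and let $\Delta(\gl)^{-1}$ denote the
inverse on $\cH_\delta\otimes F_0^\perp$, extended by zero. Define a
$K$-equivariant endomorphism $R(\gl)$ of $I$ by
\begin{equation}\label{e:R}
R(\gl)f\otimes e_\mu=\sum_{j=0}^h\pr\big(-Y\Delta(\gl)^{-1}\big)^j(f\otimes e_K).
\end{equation}
The recursion behind this series is familiar from the theory of fusion operators
(see \cite{EV}).

\begin{lemma}\label{l:diff}
There is a polynomial $\Pi$ in $\Omega$, with value $1$ at $\omega$, which
projects $V_\gl\otimes F$ onto $\iota(V_{\gl+\mu})$. The operator $R(\gl)$
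preserves $V$, and on $V$
\[
A(\gl)=A(\gl+\mu)R(\gl).
\]
\end{lemma}

\begin{proof}
By \eqref{e:cas}, $\Omega-\omega$ vanishes on $\cL_0$. On $\cL/\cL_0$ it is block
triangular, and the diagonal has finitely many eigenvalues, all non-zero. Hence
some polynomial $\Pi$ in $\Omega$ with value $1$ at $\omega$ projects $\cL$ onto
$\cL_0$. We have $\Pi(\Delta+Y)=0$. Multiplying on the right by $\Delta^{-1}$
gives $\Pi(1+Y\Delta^{-1})=\pr$. Since $(Y\Delta^{-1})^{h+1}=0$, it follows that
$\iota R(\gl)f=\Pi(f\otimes e_K)$.

The submodule $V\otimes F$ is preserved by $\Pi$. If $\iota g\in V\otimes F$ with
$g\in I$, then $g=p\iota g\in V$. This proves the first two assertions.

The map $p(A(\gl)\otimes1)$ is equivariant, and $\Omega$ acts on its target by
$\omega$. Hence
\begin{equation}\label{e:absorb}
p(A(\gl)\otimes1)\Pi=p(A(\gl)\otimes1).
\end{equation}
Apply this to $f\otimes e_K$, and use \eqref{e:pAi} on the left and
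\eqref{e:one} on the right.
\end{proof}

In the next lemma the norms are those of $I$.

\begin{lemma}\label{l:prod}
Suppose that $V$ has a $K$-type of size at most $T$. If $l\geq1$ is an integer
and $\Re z=-l/2$, then, uniformly in $l$,
\[
\prod_{k=0}^{l-1}\|R(z+k)\|_T\preceq\Big(1+\frac{cT}{1+|z|}\Big)^{hl}.
\]
\end{lemma}

\begin{proof}
By Frobenius reciprocity $\xi$ has a $K\cap M_P$-type of size at most $T$. By
unitarity its Casimir eigenvalue is then at most $T^2$. As $\Lambda_\xi$ is
real, we get $|\Lambda_\xi|\le CT$, and so $\|\Delta(0)\|\le CT$.

Let $\mathcal Z$ be the set of $z$ for which one of the numbers \eqref{e:eig}
vanishes at $\gl=z\mu$. It has at most $L=\dim F$ elements and lies in
$m^{-1}\Z\cap[-CT,CT]$. Put $r(z)=\dist(z,\mathcal Z)$. By normality,
$\|\Delta(z)^{-1}\|\le C/r(z)$. By \eqref{e:Y}, the $j$-th term of \eqref{e:R}
therefore has norm at most $(CT/r(z))^j$. The term $j=0$ is the identity, by
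\eqref{e:one}.

For large $z$ we need the term $j=1$ more precisely. By \eqref{e:Delta},
$\Delta(z)=\Delta(0)-zD$, where $D=2((\mu,\mu)-H_\mu)$ is positive definite on
$F_0^\perp$. Choose $c_0\geq1$ large. For $|z|\ge c_0T$ the numbers $r(z)$ and
$|z|$ are comparable, and $\Delta(z)^{-1}=-z^{-1}D^{-1}+O(T|z|^{-2})$. The vector
$(\theta E_i)e_\mu=Z_ie_\mu$ lies in an eigenspace of $D$ and is orthogonal to
$e_K$. Hence $\langle E_iD^{-1}e_K,e_\mu\rangle=0$, and the derivatives
$\ell_{Z_i}$ drop out of $\pr Y(f\otimes D^{-1}e_K)$. Consequently, in the norm
$\|\cdot\|_T$,
\[
R(z)=1+b/z+O(T^2|z|^{-2}),\qquad
b=2\sum_i\langle E_i^2D^{-1}e_K,e_\mu\rangle .
\]
The constant $b$ is real, since all vectors involved are real.

Put $\varepsilon(z)=\Re(b/z)$ for $|z|\ge c_0T$, and $\varepsilon(z)=0$ otherwise.
In the second case $r(z)\le CT$. So in both cases
\begin{equation}\label{e:step}
\|R(z)\|_T\le e^{\varepsilon(z)}\big(1+cT^2/r(z)^2\big)^{h/2}.
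\end{equation}

Now let $z=-l/2+iy$. Then $\varepsilon(z+k)=-\varepsilon(z+l-k)$, so
$\sum_{k=0}^{l-1}\varepsilon(z+k)=\varepsilon(z)\le|b|$. Arrange the numbers
$r(z+k)$ as $r_1\le\dots\le r_l$. For each $t\geq 0$, at most $L(2t+1)$ of them are
$\le t$. Thus
\[
1+r_j\ge\max\Big\{\frac j{2L},|y|\Big\}\ge\frac{j\,(1+|z|)}{Cl}.
\]
All $r_j$ are at least $d(z)$, and at most $3L$ of them are $\le1$. Put
$u=c_1T/(1+|z|)$ with $c_1$ large. By \eqref{e:step}, the product in the lemma is
$\preceq\prod_{j=1}^l(1+u^2l^2/j^2)^{h/2}$. The logarithm of this is at most
\[
\frac{hl}2\int_0^1\log\Big(1+\frac{u^2}{t^2}\Big)dt
=hl\Big(\frac12\log(1+u^2)+u\arctan\frac1u\Big)\le hl\log(1+6u).
\]
In the last step we used $u\arctan(1/u)\le\min\{1,\pi u/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
We may assume that $V$ has a $K$-type of size at most $T$.

First let $\Re z=-l/2$ with $l\in\N=\{0,1,\dots\}$. Then $z+l=-\bar z$. By
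\eqref{e:adj} and Lemma \ref{l:diff},
\begin{equation}\label{e:pos}
A(z)^*A(z)=\chi(-\bar z)\,R(z+l-1)\cdots R(z)\qquad\text{on }V.
\end{equation}
Restrict to the finite dimensional sum of the $K$-types of size at most $T$. The
left side is self-adjoint for the inner product of $V$, so its norm is its
spectral radius. This is bounded by the operator norm for any other inner
product, in particular for that of $I$. Lemmas \ref{l:poles} and \ref{l:prod},
together with \eqref{e:sym}, now give the theorem on these lines.

Next let $z_0$ lie in the strip $-(l+1)/2\le\Re z\le-l/2$. Take $m$ even and put
\[
q(z)=\prod_x\Big(\frac{z-x}{z-1+l/2}\Big)^n,\qquad
g(z)=\log\Big(1+\frac{cT}{1+|z|}\Big),
\]
where $x$ runs over the points of $m^{-1}\Z$ in the strip. On the strip $|q|$ is
comparable to $d^n$, uniformly in $l$. Since $|\nabla g|\le(1+|z|)^{-1}$ and
$|\nabla\log w|\le C$, we have there
\[
|\Re z|\,|g(z)-g(z_0)|+|\log w(z)-\log w(z_0)|\le C|z-z_0|.
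\]
The function $q(z)\exp\big((z-z_0)^2+hg(z_0)z\big)A(z)$ is holomorphic on the
strip, and tends to zero at infinity by \eqref{e:rough}. On the two boundary
lines its norm $\|\cdot\|_T$ is at most
\[
Cw(z_0)\exp\big(C|z-z_0|-|\Im(z-z_0)|^2\big)\le C'w(z_0).
\]
By the maximum principle the same bound holds at $z_0$. This is the required
estimate.

Finally let $\Re z\ge0$. Put $q(z)=\prod_x((z-x)/(z+1))^n$, with $x$ running over
$m^{-1}\Z\cap[0,C]$, and consider
\[
q(z)\prod_\gamma(1+|x_\gamma|+z)^{1/2}\,A(z).
\]
This function is holomorphic on the half plane, and polynomially bounded by
\eqref{e:rough}. On the imaginary axis it is bounded uniformly in $\xi$ and $T$,
by the case $l=0$. By the Phragm\'en--Lindel\"of principle the same bound holds
on the half plane. There $|q|^{-1}\preceq1$ and
$1+|z+x_\gamma|\le\sqrt2\,\big|1+|x_\gamma|+z\big|$, which completes the proof.
\end{proof}

\section{The normalized $c$-functions}\label{s:c}

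Let $\sigma$ be an involution of $G$ which commutes with $\theta$ and preserves
the form. Let $H$ be an open subgroup of $G^\sigma$, and let $\fg=\fh\oplus\fq$ be
the eigenspace decomposition. Fix a maximal abelian subspace
$\fa_q\subset\fp\cap\fq$, with root system $\Sigma$ and Weyl group $W$.

A $\sigma$-parabolic subgroup is a $\sigma\theta$-stable parabolic subgroup $P$
containing $\exp\fa_q$. Put $\fa_{Pq}=\fa_P\cap\fq$, and let $\Sigma_0(P)$ be the
set of indivisible roots of $\Sigma$ which occur in $\fn_P$. We extend
$\gl\in\fa_{Pq\C}^*$ by zero on orthogonal complements, and write
\[
\gl_\beta=\gl(\beta^\vee)=2(\gl,\beta)/(\beta,\beta)\qquad(\beta\in\Sigma).
\]

Let $\cW_P\subset N_K(\fa_q)$ be a set of representatives for the open double
cosets $PvH$, and let $X_{P,v}=M_P/M_P\cap vHv^{-1}$. Let $\mathcal A_{2,P}(\tau)$
be the orthogonal sum, over $v\in\cW_P$, of the discrete parts of the spaces of
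square integrable $\tau|_{K\cap M_P}$-spherical functions on $X_{P,v}$. This is a
finite dimensional Hilbert space. For minimal $P$ it is the space
${}^\circ\mathcal C(\tau)$ of \cite{BS}.

Let $E^\circ(P:\gl)$ be the normalized Eisenstein integral of
\cite[Def.\ 13.7]{BS1}. By \cite[Cor.\ 11.21]{BS2} it agrees with that of
\cite{CD2}, up to the sign of $\gl$. Suppose $\fa_{Qq}$ is $W$-conjugate to
$\fa_{Pq}$. For imaginary $\gl$ the $c$-functions are determined by
\begin{equation}\label{e:ct}
E^\circ(P:\gl:mav)\psi\sim\sum_sa^{s\gl-\rho_Q}[\nC_{Q|P}(s:\gl)\psi]_v(m),
\end{equation}
where $m\in M_Q$, $v\in\cW_Q$, and $\log a\to\infty$ in the positive chamber of
$\fa_{Qq}$. The sum is over the bijections $\fa_{Pq}\to\fa_{Qq}$ induced by
elements $s\in W$. Each $\nC_{Q|P}(s:\cdot)$ is meromorphic on $\fa_{Pq\C}^*$, with
values in $\operatorname{Hom}(\mathcal A_{2,P}(\tau),\mathcal A_{2,Q}(\tau))$. It
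is unitary for imaginary $\gl$, by the Maass--Selberg relations. Moreover,
\begin{equation}\label{e:cocycle}
\nC_{P|P}(1:\gl)=I,\qquad
\nC_{Q'|P}(ts:\gl)=\nC_{Q'|Q}(t:s\gl)\,\nC_{Q|P}(s:\gl).
\end{equation}
See \cite{CD2} and \cite{BS1} for these facts. Put
\[
\Sigma_{Q|P}(s)=\{\beta\in\Sigma_0(P)\mid -s\beta\in\Sigma_0(Q)\}.
\]

\begin{thm}\label{t:main}
There are constants $C,c>0$ and positive integers $m,n$, independent of $\tau$,
with the following property. For all $\tau$, all $P,Q,s$ as above and all
$\gl\in\fa_{Pq\C}^*$,
\[
\|\nC_{Q|P}(s:\gl)\|\le C\prod_{\beta\in\Sigma_{Q|P}(s)}
d(\gl_\beta)^{-n}\Big(1+\frac{c\,|\tau|}{1+|\gl_\beta|}\Big)^{(\Re\gl_\beta)_+},
\]
where $d(z)=\min\{1,\dist(z,m^{-1}\Z)\}$.
\end{thm}

In the rest of this section $\beta$ runs over $\Sigma_{Q|P}(s)$.

\begin{cor}\label{c:main}
\begin{enumerate}
\item[(a)] For fixed $\tau$ and $\epsilon>0$, the function $\nC_{Q|P}(s:\gl)$ and
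its inverse are bounded on the set where all $d(\gl_\beta)\ge\epsilon$.
\item[(b)] Let $\omega\subset\fa_{Pq}^*$ be compact and non-empty. There are a
product $q$ of factors $\gl_\beta-x$, with $x$ rational, and a constant $C$, both
independent of $\tau$, such that on $\omega+i\fa_{Pq}^*$
\[
\|q(\gl)\nC_{Q|P}(s:\gl)\|\le
C\,|\tau|^{\sum_\beta(\Re\gl_\beta)_+}(1+|\gl|)^{\deg q}.
\]
If $\mathcal A_{2,P}(\tau)\neq0$, no polynomial $q\ne0$ admits such a bound with a
power of $1+|\gl|$ smaller than $\deg q$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), use $(1+a/(1+|z|))^{|z|}\le e^a$, and note that the inverse is
$\nC_{P|Q}(s^{-1}:s\gl)$. For (b), take $q=\prod_{\beta,x}(\gl_\beta-x)^n$, where
$x$ runs over the points of $m^{-1}\Z$ within distance $1$ of
$\{\gl_\beta\mid\gl\in\omega\}$. Finally, by (a) the norm of the $c$-function is
bounded below at infinity along each generic imaginary ray. This gives the last
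assertion.
\end{proof}

The power of $|\tau|$ cannot be lowered either.

\begin{thm}\label{t:sharp}
Let $P,Q$ be minimal $\sigma$-parabolic subgroups, and assume
$\Sigma_{Q|P}(s)\ne\emptyset$. For almost every $\gl$ with all $\Re\gl_\beta>0$,
\[
0<\limsup_{\tau\in\widehat K,\ |\tau|\to\infty}
|\tau|^{-\sum_\beta\Re\gl_\beta}\,\|\nC_{Q|P}(s:\gl)\|<\infty .
\]
\end{thm}

\begin{rem}
We do not claim that the power of $|\tau|$ is attained for each non-minimal $P$,
or when the $\Re\gl_\beta$ have mixed signs. Nor have we minimized $m$ and $n$.
\end{rem}

\section{Uniform estimates for the $c$-functions}\label{s:proof}

We first recall how the $c$-functions are related to induced representations.
Let $P\neq G$, and let $\xi$ be a discrete series representation of one of the
spaces $X_{P,v}$. Take for $P_0\subset P$ a minimal $\sigma$-parabolic subgroup.

The infinitesimal characters of the discrete series are real and lie in a
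lattice, in the sense of condition (a) of Section \ref{s:A}, with $m_0$
independent of $\xi$. This is due to Oshima and Matsuki \cite{OM}; see also
\cite{KKOS}. Condition (b) is the subrepresentation theorem for symmetric spaces
\cite{Del}. Thus $\xi\in\cU$.

We take $X_0=\frac12\sum_{\beta\in\Sigma_0(P_0)}\beta^\vee$. Every simple root
has value $1$ on $X_0$. Since $X_0$ is $W$-conjugate to $-X_0$, its extreme
eigenvalues on $F$ are $\pm\mu(X_0)$. Therefore
\begin{equation}\label{e:h}
h=2\mu(X_0)=\sum_{\beta\in\Sigma_0(P)}\mu_\beta .
\end{equation}
Here $\mu\in\fa_{Pq}^*$, and the $\mu_\beta$ in the sum are positive integers.

Let $V(\xi,v)$ be the space of $M_P\cap vHv^{-1}$-fixed generalized vectors of
$\xi$ whose matrix coefficients are square integrable on $X_{P,v}$. It is finite
dimensional, and carries the inner product which makes the matrix coefficient
map isometric. Put $V(\xi)=\bigoplus_vV(\xi,v)$. We use the following results of
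Carmona and Delorme \cite{CD1}, \cite{CD2}. For minimal $P$ they are in
\cite{B1}, \cite{BSft}.

\begin{enumerate}
\item[(i)] An $H$-fixed generalized vector $u$ of $C^\infty(P:\xi:\gl)$ is a smooth
$\cH_\xi^{-\infty}$-valued function on each $PvH$. For generic $\gl$ it is
determined by $\ev u=(u(v))_{v\in\cW_P}$. For $\eta\in V(\xi)$ there is a
meromorphic family $j(P:\xi:\gl)\eta$ of such vectors with evaluation $\eta$. If
$\Re\gl$ is sufficiently antidominant, $j(P:\xi:\gl)\eta$ is a weakly continuous
function on $G$ which vanishes outside the open double cosets.
\item[(ii)] If $\fa_{Qq}=\fa_{Pq}$, then
$B(Q:P:\xi:\gl)=\ev\circ A(Q:P:\xi:\gl)\circ j(P:\xi:\gl)$
is a meromorphic family of endomorphisms of $V(\xi)$.
\item[(iii)] The space $\mathcal A_{2,P}(\tau)$ is isometric to the orthogonal sum
over $\xi$ of the spaces $[C(K:\xi)\otimes V_\tau]^K\otimes\overline{V(\xi)}$. If
$\fa_{Qq}=\fa_{Pq}$, then on each summand
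\begin{equation}\label{e:CAB}
\nC_{Q|P}(1:\gl)=A(P:Q:\xi:-\gl)^{-1}\otimes B(\bar Q:\bar P:\xi:\bar\gl).
\end{equation}
\end{enumerate}

The following estimate is proved in the next section.

\begin{prop}\label{p:B}
If $P\ne G$ and $\dim\fa_{Pq}=1$, then
$\|B(\bar P:P:\xi:z\mu)\|\preceq w(z)$, uniformly in $\xi$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to treat generic $\gl$. Represent $s$ in $N_K(\fa_q)$ and use the
sphericality of $E^\circ$ in \eqref{e:ct}. This shows that $\nC_{Q|P}(s:\gl)$ is
$\nC_{s^{-1}Qs|P}(1:\gl)$ followed by an operator independent of $\gl$. That
operator is unitary, as both $c$-functions are unitary for imaginary $\gl$. So we
may assume $s=1$.

Join the chambers of $P$ and $Q$ in $\fa_{Pq}$ by a minimal gallery. By
\eqref{e:cocycle} the $c$-function is the product of those of the successive
pairs, and the root sets of these pairs partition $\Sigma_{Q|P}(1)$. So we may
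assume that the two chambers have a common wall.

Let $S\supset P,Q$ be the $\sigma$-parabolic subgroup belonging to that wall, and
put ${}^*P=P\cap M_S$. Then $Q\cap M_S={}^*\bar P$, the $\sigma$-split component
of ${}^*P$ has dimension one, and $\Sigma_0({}^*P)=\Sigma_{Q|P}(1)$. From now on
$\mu,h,w,\chi$ and $A(z)$ refer to $(M_S,{}^*P)$. Write the restriction of $\gl$
to $\fa_P\cap\fm_S$ as $z\mu$, so that $\gl_\beta=z\mu_\beta$ for
$\beta\in\Sigma_0({}^*P)$.

Restriction of functions from $K$ to $K_S=K\cap M_S$ is an isometry from
$[C(K:\xi)\otimes V_\tau]^K$ onto $[C(K_S:\xi)\otimes V_\tau]^{K_S}$. By the
integral formula and \eqref{e:adj}, it carries the first factor of \eqref{e:CAB}
to $\chi(-z)^{-1}A(-z)$. The size of $\tau|_{K_S}$ is at most $|\tau|$. By Theorem
\ref{t:A}, Lemma \ref{l:poles} and \eqref{e:sym}, the norm of this factor is
\begin{equation}\label{e:first}
\preceq w(z)^{-1}\Big(1+\frac{c|\tau|}{1+|z|}\Big)^{h(\Re z)_+}.
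\end{equation}

The matrix $B$ also reduces to $M_S$, as in \cite{B1} for minimal $P$. A change
of $\cW_P$ only affects $V(\xi)$ by an isometry. So we may take $\cW_P$ to consist
of the products $v'v$, where $v\in\cW_S$ and $v'$ runs over a set of
representatives for ${}^*P$ and $X_{S,v}$. Then $V(\xi)$ is the orthogonal sum of
the corresponding spaces $V^v(\xi)$ for the $X_{S,v}$.

Let $u=j(P:\xi:\gl)\eta$, with $\gl$ generic and $\Re\gl$ sufficiently
antidominant. By induction in stages, $u$ is a generalized function on $G$ with
values in the generalized vectors of $C^\infty({}^*P:\xi:z\mu)$. It is smooth on
$SvH$, being $H$-fixed. Its value at $v$ is the function $x\mapsto u(xv)$ on $M_S$,
which by (i) equals $j({}^*P:\xi:z\mu)\eta^v$. The operator $A(Q:P:\xi:\gl)$ acts
on these values by $A(z)$. Evaluating at $v'$, and continuing meromorphically, we
find that $B(Q:P:\xi:\gl)$ is the orthogonal sum of the matrices
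$B({}^*\bar P:{}^*P:\xi:z\mu)$ of the spaces $X_{S,v}$.

Apply this to the pair $(\bar Q,\bar P)$. The group ${}^*\bar P$ has the same
function $w$ as ${}^*P$. So by Proposition \ref{p:B} and \eqref{e:sym}, the second
factor of \eqref{e:CAB} has norm $\preceq w(z)$. This cancels the factor
$w(z)^{-1}$ in \eqref{e:first}, and the resulting bound is independent of $\xi$.

Finally, $h(\Re z)_+=\sum_\beta(\Re\gl_\beta)_+$ by \eqref{e:h}. Since $\mu_\beta$
is a positive integer, $d(\gl_\beta)\le\mu_\beta d(z)$ and
$1+|\gl_\beta|\le\mu_\beta(1+|z|)$. The theorem follows.
\end{proof}

\section{Periodicity and estimates for $B$}\label{s:B}

In this section $P\neq G$ and $\dim\fa_{Pq}=1$, and
$B(z)=B(\bar P:P:\xi:z\mu)$. We show that $B$ is the product of a rational
function of $e^{2\pi iz}$ and a Gindikin--Karpelevich factor of the Riemannian
form of $X$. Formulas of this shape for the minimal series go back to \cite{OS}
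and \cite{Osh}.

By \cite{B0}, each $V(\xi,v)$ is an orthogonal sum of joint eigenspaces for the
invariant differential operators on $X_{P,v}$. To describe one of them we take
$v=e$. For other $v$, replace $\sigma$ and $H$ by their conjugates under $v$.

Let $\fb\supset\fa_q$ be a $\theta$-stable Cartan subspace of $\fq$. Choose
positive roots for $\fb$ which include those in $\fn_{P\C}$. For $D\in U(\fg)^H$
and $\zeta\in\fb_\C^*$, let $D[\zeta]$ be the value at $\zeta$ of the image of $D$
under the Harish-Chandra homomorphism of $X$. The eigenspace has a parameter
$\Lambda\in(\fb\cap\fm_P)_\C^*$. Reducing $D$ modulo $\fn_PU(\fg)+U(\fg)\fh$ gives,
for $\eta$ in the eigenspace,
\begin{equation}\label{e:evD}
\ev\big(D\,j(P:\xi:\gl)\eta\big)=D[\Lambda+\gl]\,\eta .
\end{equation}

Let $G^d/K^d$ be the Riemannian form of $X$; thus $\fg^d_\C=\fg_\C$ and
$\fk^d_\C=\fh_\C$. Let $\varphi_\zeta$ be its spherical functions and
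$\mathbf c(\zeta)$ its $c$-function. By the Gindikin--Karpelevich formula
\cite[Ch.\ IV, Thm.\ 6.14]{Hel}, $\mathbf c(\zeta)$ is a constant times the product,
over the indivisible positive roots $\alpha$ of $\fb$, of
\[
\mathbf c_\alpha(\zeta)=
\frac{\Gamma(t)\,\Gamma(t+\frac12)}
{\Gamma(t+\frac{m_\alpha}4+\frac12)\,\Gamma(t+\frac{m_\alpha}4+\frac{m_{2\alpha}}2)},
\qquad t=\frac{(\zeta,\alpha)}{2(\alpha,\alpha)}.
\]
Here $m_\alpha$ is the multiplicity of $\alpha$. Put
\[
\mathbf c_\Lambda(z)=\prod_{(\alpha,\mu)>0}\mathbf c_\alpha(\Lambda+z\mu).
\]
Let $\mathbf c_\xi(z)$ be the endomorphism of $V(\xi)$ which acts by
$\mathbf c_\Lambda(z)$ on each eigenspace.

For fixed real $a,b$, Stirling's formula and the reflection formula give
\[
\Big|\frac{\Gamma(t+a)}{\Gamma(t+b)}\Big|\le
\frac{C(1+|t|)^{a-b}}{\min\{1,\dist(t+a,\Z)\}}\qquad(t\in\C).
\]
On a Cartan subalgebra containing $\fb$ we may take $\Lambda_\xi=\Lambda+\rho'$,
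where $\rho'$ is half the sum of the positive roots of the centralizer of $\fb$.
So the numbers $(\Lambda,\alpha)$ are rational with bounded denominator. They
differ by a bounded amount from $(\Lambda_\xi,\gamma)$, for each of the $m_\alpha$
roots $\gamma$ which restrict to $\alpha$. It follows that
\begin{equation}\label{e:cw}
\|\mathbf c_\xi(z)^{\pm1}\|\preceq w(z)^{\pm1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:B}]
By Lemma \ref{l:per} below, $U(z)=B(z)\mathbf c_\xi(z)^{-1}$ has period $1$. By
Lemma \ref{l:rough} and \eqref{e:cw}, its poles lie in $m^{-1}\Z$ and have order at
most $n$, with $m,n$ independent of $\xi$, and it grows at most polynomially as
$|\Im z|\to\infty$.

Regard $U$ as a function of $t=e^{2\pi iz}$. Near $0$ and $\infty$ it is bounded by
a power of $|\log|t||$, so these singularities are removable. Hence
\[
U(z)=\frac{U_\xi(t)}{(t^m-1)^n},
\]
where $U_\xi$ is a matrix polynomial of degree at most $mn$.

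For imaginary $z$ the operator $A(z)^{-1}\otimes B(z)$ is unitary, by
\eqref{e:CAB} and the Maass--Selberg relations. Therefore
$\|B(z)\|=|\chi(z)|^{1/2}$ there. By Lemma \ref{l:poles} and \eqref{e:cw}, $\|U\|$ is
bounded on the segment $i[1,2]$, uniformly in $\xi$. Lagrange interpolation at
$mn+1$ fixed points now bounds the coefficients of $U_\xi$ uniformly. Thus
\[
\|U(z)\|\le C(1+|t|)^{mn}|t^m-1|^{-n}\preceq1,
\]
and the proposition follows from \eqref{e:cw}.
\end{proof}

\begin{lemma}\label{l:per}
$B(z+1)\,\mathbf c_\xi(z+1)^{-1}=B(z)\,\mathbf c_\xi(z)^{-1}$.
\end{lemma}

\begin{proof}
Let $e_H=e_\sigma\in F$. This vector and the functional
$e_H^*=\langle\cdot,e_H\rangle$ are $H$-invariant. Applying \eqref{e:one} to the
conjugates of $\sigma$ gives
\begin{equation}\label{e:v}
\langle ve_H,e_\mu\rangle=1\qquad(v\in\cW_P).
\end{equation}
For $Z\in\C[\Omega]$ define $Z^\flat\in U(\fg)^H$ by requiring
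$Z^\flat u=(1\otimes e_H^*)Z(u\otimes e_H)$ for every vector $u$ of every
$\fg$-module.

We first compute $Z^\flat[\zeta]$. Put $\phi(x)=\langle xe_H,e_H\rangle$ for
$x\in G^d$. For generic $\zeta$ we have Vretare's formula \cite{Vr},
\begin{equation}\label{e:pieri}
\varphi_\zeta\,\phi=\sum_\kappa a_\kappa(\zeta)\varphi_{\zeta+\kappa},\qquad
a_\mu(\zeta)=\mathbf c(\zeta)/\mathbf c(\zeta+\mu),
\end{equation}
where $\kappa$ runs over the $\fb$-weights of $F$. Indeed, the tensor product of
$F$ with a generic spherical principal series is a direct sum of principal series
with parameters $\zeta+\kappa$. The value of $a_\mu$ follows by comparing leading
terms at infinity, that of $\phi(a)$ being $a^\mu$ by \eqref{e:v}.

Apply $Z$ to \eqref{e:pieri} and evaluate at the identity. This gives
$Z^\flat[\zeta]=\sum_\kappa a_\kappa(\zeta)Z[\zeta+\kappa]$. For the element
$Z_\zeta=Z\prod_{\kappa\ne\mu}(\Omega-\Omega[\zeta+\kappa])$ only one term remains:
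\begin{equation}\label{e:flat}
Z_\zeta^\flat[\zeta]=a_\mu(\zeta)\,Z_\zeta[\zeta+\mu].
\end{equation}
By continuity this holds wherever $a_\mu$ is regular. In $a_\mu$ the factors with
$(\alpha,\mu)=0$ cancel. So \eqref{e:flat} holds at $\zeta=\Lambda+z\mu$ for generic
$z$, and there $a_\mu(\zeta)=\mathbf c_\Lambda(z)/\mathbf c_\Lambda(z+1)$.

Take for $Z$ the element $\Pi$ of Lemma \ref{l:diff}, with $\gl=z\mu$. By
\eqref{e:evD}, $\Omega[\zeta+\mu]=\omega$. Thus $Z_\zeta$ acts on $V_\gl\otimes F$ as
$Z_\zeta[\zeta+\mu]\,\Pi$. For non-real $z$ the scalar is non-zero, because
$\Omega[\zeta+\mu]-\Omega[\zeta+\kappa]$ has imaginary part
$2(\mu,\mu-\kappa)\Im z$. This identity of operators extends by continuity to
generalized vectors, as do \eqref{e:pAi}, \eqref{e:absorb} and the identity
$\Pi=\iota p\Pi$ of the compact picture.

Let $\eta$ have parameter $\Lambda$ and put $u=j(P:\xi:z\mu)\eta$. Then
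$\Pi(u\otimes e_H)=\iota u'$, where $u'$ is an $H$-fixed generalized vector with
parameter $(z+1)\mu$. Contract with $e_H^*$ and evaluate at the points of $\cW_P$.
By \eqref{e:v} the right side gives $\ev u'$. By \eqref{e:evD} and \eqref{e:flat}
the left side gives $a_\mu(\zeta)\eta$. Hence, by (i),
\[
u'=a_\mu(\zeta)\,j(P:\xi:(z+1)\mu)\eta .
\]
On the other hand, \eqref{e:pAi} and \eqref{e:absorb} give
$A(z+1)u'=p(A(z)u\otimes e_H)$. Evaluating this and using \eqref{e:v} again, we
obtain $a_\mu(\zeta)B(z+1)\eta=B(z)\eta$.
\end{proof}

The remaining lemma adapts the test function argument of \cite[\S5]{BS} to
infinite dimensional $\xi$.

\begin{lemma}\label{l:rough}
There are $m,n$ with the following property. For each $\xi$ there is a vertical
strip of width $2$ on which $d(z)^n\|B(z)\|$ is polynomially bounded. The strip and
the bound may depend on $\xi$.
\end{lemma}

\begin{proof}
Fix $\eta\in V(\xi)$ and put $u_z=j(P:\xi:z\mu)\eta$. Choose $r$ such that $u_z$ is
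weakly continuous for $\Re z\le-r$. If $k=manvh\in K$, then
$a^{-\mu}=\langle k^{-1}e_\mu,e_H\rangle$ by \eqref{e:v}. Hence on $K$
\[
u_z(k)=|\langle k^{-1}e_\mu,e_H\rangle|^{-z-r}\,u_{-r}(k).
\]
The set $u_{-r}(K)$ is equicontinuous, by the Banach--Steinhaus theorem. So on the
strip $-r-3\le\Re z\le-r-1$ the family $u_z$ is holomorphic, and
$|\langle u_z,f\rangle|\le C\|f\|_{C^s}$ for some $C$ and $s$ depending on $\xi$ and
$\eta$.

It suffices to estimate $\langle(B(z)\eta)_v,y\rangle$ for $v\in\cW_P$ and
$y\in\cH_\xi^\infty$. Conjugating $H$, we may take $v=e$. The group
$H\cap\bar P=(H\cap M_P)(H\cap A_P)$ is unimodular, and $\mu$ and $\rho_P$ vanish on
$\fh\cap\fa_P$. Extend $\xi$ trivially to $A_P$, and choose
$\psi\in C_c^\infty(H)$ with integral $1$. Let
$f_z\in C^\infty(\bar P:\xi:-\bar z\mu)$ vanish outside $\bar PH$ and satisfy
\[
f_z(x)=\int_{H\cap\bar P}\psi(lx)\,\xi(l)^{-1}y\;dl\qquad(x\in H).
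\]
On $K$ it has a fixed compact support inside $\bar PH$. Near this support it equals
$e^{-\bar zg}f_0$, with $g$ smooth and real. Hence each norm $\|f_z\|_{C^s}$ is
polynomially bounded on the strip.

Let $u$ be an $H$-fixed generalized vector of $C^\infty(\bar P:\xi:z\mu)$. By
\cite[Lemma 5.1]{BS}, the pairing $\langle u,f_z\rangle$ can be written as an
integral over $(H\cap\bar P)\backslash H$. With suitably normalized measures it
therefore equals $\langle u(e),y\rangle$. Taking $u=A(z)u_z$ gives
\[
\langle(B(z)\eta)_e,y\rangle=\langle u_z,\,A(P:\bar P:\xi:-\bar z\mu)f_z\rangle .
\]
Now apply Lemma \ref{l:poles} and \eqref{e:rough} to $\bar P$. The first controls
the poles, and the second the growth.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Optimality of the exponent}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The upper bound is contained in Theorem \ref{t:main}, and as before we may assume
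$s=1$. We prove the lower bound at one point, and then spread it by
subharmonicity.

Apply Section \ref{s:A} with $P_0=P$ and with $\xi=\delta$ trivial. Let
$\gl_1=-\mu/2+iy(X_0,\cdot)$, with $y>0$ large. By \eqref{e:Delta},
$\Delta(\gl_1)=-2iyk+O(1)$ on $F_k$. Formula \eqref{e:R} exhibits $R(\gl_1)$ as an
invariant differential operator of order at most $h$ on $(K\cap M_P)\backslash K$.
The $Z_i$ form a basis of the tangent space at the origin. At the covector with
coordinates $t_i$, the symbol of order $h$ is a non-zero constant times
\[
\big\langle(E\,\Delta(\gl_1)^{-1})^he_K,e_\mu\big\rangle
=\frac{\langle E^he_K,e_\mu\rangle+O(y^{-1})}{(-2iy)^h\,h!},
\qquad E=\sum_it_iE_i .
\]

For each simple root $\alpha$ of $\Sigma$ choose an eigenvector $E_\alpha$ of
$\sigma\theta$ in the root space of $\alpha$. Then $-[E_\alpha,\theta E_\alpha]$ lies
in $\fa_q$ and is a positive multiple of $\alpha^\vee$. Also
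$[E_\alpha,\theta E_{\alpha'}]=0$ for $\alpha\ne\alpha'$. After rescaling, the element
$E=\sum_\alpha E_\alpha$ therefore belongs to an $\mathfrak{sl}_2$-triple with
neutral element $2X_0$. So $E^h$ maps $F_h$ bijectively onto $F_0$. The line $F_h$
is spanned by a $K$-translate of $e_\mu$, and by \eqref{e:one} the component of $e_K$
in it is non-zero. Hence $\langle E^he_K,e_\mu\rangle\ne0$.

Thus $R(\gl_1)$ has order exactly $h$ for large $y$. Its norms on the $K$-types
$\tau$ cannot be $o(|\tau|^h)$. Otherwise it would be compact as a map from the
Sobolev space of order $h$ to $L^2$, which would force the symbol to vanish.

Since $-\bar\gl_1=\gl_1+\mu$, we have, as in \eqref{e:pos},
\[
A(\gl_1)^*A(\gl_1)=\chi(\gl_1+\mu)R(\gl_1).
\]
As $\Im\gl_1$ is regular, the proof of Lemma \ref{l:poles} shows that all terms are
regular and that the scalar is non-zero.

Put $\gl_0=-\gl_1$. On the summand of the trivial $\xi$, formula \eqref{e:CAB}
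expresses $\nC_{\bar P|P}(1:\gl_0)$ as the tensor product of $A(\gl_1)$ and a matrix
independent of $\tau$. This matrix is non-zero, by Corollary \ref{c:main}(a). So
there are $\epsilon>0$ and irreducible $\tau_k$ with $|\tau_k|\to\infty$ for which
\[
\|\nC_{\bar P|P}(1:\gl_0)\|\ge\epsilon\,|\tau_k|^{h/2}.
\]
By \eqref{e:h}, $h/2=\sum_{\beta\in\Sigma_0(P)}\Re(\gl_0)_\beta$.

For $\tau=\tau_k$ define
\[
u_k(\gl)=\log\|\nC_{Q|P}(1:\gl)\|
-\log|\tau_k|\sum_{\beta\in\Sigma_{Q|P}(1)}\Re\gl_\beta .
\]
We have $\nC_{\bar P|P}=\nC_{\bar P|Q}\nC_{Q|P}$, and $\Sigma_0(P)$ is the disjoint
union of $\Sigma_{\bar P|Q}(1)$ and $\Sigma_{Q|P}(1)$. Theorem \ref{t:main}, applied
to $\nC_{\bar P|Q}$, therefore shows that $u_k(\gl_0)$ is bounded below.

Let $\mathcal O$ be the set where $\Re\gl_\beta>0$ and $\gl_\beta\notin m^{-1}\Z$
for all $\beta\in\Sigma_{Q|P}(1)$. It is open and connected, and contains $\gl_0$.
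The $u_k$ are subharmonic on $\mathcal O$, and locally uniformly bounded above by
Theorem \ref{t:main}. By Fatou's lemma, $u=\limsup u_k$ satisfies the sub-mean value
inequality on balls. Hence $u$ is integrable on every closed ball in $\mathcal O$
at whose centre it is finite. Since $u(\gl_0)>-\infty$ and $\mathcal O$ is
connected, $u>-\infty$ almost everywhere on $\mathcal O$.
\end{proof}

\end{document}
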